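# The Cross-Over to the Newtonian Plug without Closure Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the thickness of the elastic layer in drag-reduced channel flow directly from the FENE-P equations. The cross-over law proposed by Benzi et al. on the basis of closures becomes an inequality, valid for every stationary flow, with an explicit prefactor equal to twice the bulk velocity in wall units. We prove that both its functional form and its prefactor are asymptotically optimal among flows that obey the polymer equation and the mean balances of momentum and energy. The inequality extends to FENE dumbbells and chains. The same estimate bounds the dissipation in FENE-P Couette flow at all Reynolds and Weissenberg numbers. For Oldroyd-B fluids we show that these balances allow no such bound.

## 1. Introduction

A small amount of dissolved polymer can remove most of the turbulent drag in a pipe or a channel (Lumley 1969; Virk 1975). Near the wall the mean velocity then follows the Maximum Drag Reduction (MDR) asymptote, $V\approx 11.7\ln y-17$ in wall units. Farther out it returns to the Newtonian slope, in the region called the Newtonian plug. The thickness $y_V$ of the intervening elastic layer determines how much drag is saved.

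Benzi et al. (2006) located the cross-over at the height where the Reynolds stress takes over the momentum flux. From the FENE-P model they obtained

$$y_V=\frac{C\,\mathrm{We}}{1+\mathrm{We}/c},\tag{1.1}$$

where We is the Weissenberg number and $c$ a dimensionless concentration. They expected the underlying criterion to hold for any elastic polymer. Their derivation relies on one-point closures fitted to simulations, and it leaves $C$ undetermined. Later developments of this theory also use closures (L'vov et al. 2005; Benzi et al. 2005; Procaccia et al. 2008), and its picture of the MDR has been questioned (White et al. 2012; Xi 2019).

Rigorous bounds are very recent. Chen et al. (2026) bounded the dissipation in Oldroyd-B Couette flow, provided that the elasticity vanishes as the Reynolds number grows. Goluskin (2026) posed the strongly elastic regime as an open problem. This is the regime of drag reduction.

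Here we determine how much of (1.1) is exact. Let $V_b$ be the bulk velocity in wall units and $\mu$ the ratio of polymer to solvent viscosity. We prove that

$$y_V\le V_b\left[4+\frac{2\,\mathrm{We}+6\mu}{1+\mathrm{We}/c}\right]\tag{1.2}$$

for all parameter values. We also prove that the exact polymer equation and the mean balances imply nothing stronger at large We and $c$. To our knowledge this is the first closure-free form of the cross-over law.

In Sect. 2 we set out the model and its exact balances. In Sect. 3 we derive (1.2) and its consequences for the MDR. In Sect. 4 we establish its optimality. In Sect. 5 we turn to bounds on the drag, and in Sect. 6 we summarize.

## 2. Equations of motion and exact balances

The velocity $\mathbf U$ and the positive definite conformation tensor $R$ obey (Bird et al. 1987)

$$D_t\mathbf U=-\nabla p+\nu_0\nabla^2\mathbf U+\nabla\cdot T+p'\mathbf e_x,\qquad \nabla\cdot\mathbf U=0,\tag{2.1}$$

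$$D_tR=GR+RG^{\mathsf T}-\frac{PR-I}{\tau},\qquad T=\frac{\nu_p}{\tau}(PR-I),\qquad P=\frac{b-3}{b-\operatorname{tr}R}.\tag{2.2}$$

Here $G_{ij}=\partial_jU_i$, and $b>3$ is the maximal value of $\operatorname{tr}R$. The case $b=\infty$, $P=1$ is the Oldroyd-B model. The flow is periodic in $x$ and $z$, with no-slip walls at $y=0$ and $y=2L$.

The free energy $\mathcal F=(\nu_p/2\tau)[(b-3)\ln P-\ln\det R]$ is non-negative. By (2.2) it satisfies (cf. Hu & Lelièvre 2007)

$$D_t\mathcal F=T:G-\epsilon_p,\qquad \epsilon_p=\frac{\nu_p}{2\tau^2}\operatorname{tr}\left(P^2R-2PI+R^{-1}\right).\tag{2.3}$$

Until Sect. 5 we use wall units, $\nu_0=p'L=1$. The parameters are

$$\mathrm{Re}=\frac{L\sqrt{p'L}}{\nu_0},\qquad \mathrm{We}=\frac{\tau p'L}{\nu_0},\qquad \mu=\frac{\nu_p}{\nu_0},\qquad c=\mu b .$$

We consider statistically stationary flows. Brackets denote an average over $x$, $z$, time and the two mirror halves of the channel. Define

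$$S=\partial_y\langle U_x\rangle,\qquad W=-\langle U_xU_y\rangle,\qquad \Pi=\langle T_{xy}\rangle,\qquad \epsilon=\langle|G|^2+\epsilon_p\rangle .$$

Averaging (2.1), and combining its kinetic energy equation with (2.3), gives

$$W+S+\Pi=\Sigma(y)\equiv1-y/\mathrm{Re},\tag{2.4}$$

$$\int_0^{\mathrm{Re}}\epsilon\,dy=V_b=\int_0^{\mathrm{Re}}\Sigma S\,dy .\tag{2.5}$$

The part of the momentum flux that the Reynolds stress fails to carry is

$$\Delta=\Sigma-W=S+\Pi .$$

For $0<\theta<1$, let $y_\theta$ be the total length of the set of heights where $|\Delta|\ge\theta$. We define $y_V=y_{1/2}$. When this set is a single layer adjacent to the wall, $y_V$ is the cross-over point of Benzi et al.

## 3. The derivation of the cross-over bound

### 3.1. The energy cost of the polymer stress

In place of a closure we estimate the dissipation needed to maintain a given stress. The first step resembles the Cauchy–Schwarz bounds on currents in stochastic thermodynamics (Dechant & Sasa 2018).

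At each point let $\mathbf q$ be a centred Gaussian vector with covariance $R$, and put $\mathbf f=P\mathbf q-R^{-1}\mathbf q$. Let $E$ be the expectation over $\mathbf q$ followed by the average $\langle\cdot\rangle$ at fixed $y$. Then

$$\langle T\rangle=\frac{\mu}{\mathrm{We}}E(\mathbf f\otimes\mathbf q),\qquad \langle\epsilon_p\rangle=\frac{\mu}{2\mathrm{We}^2}E|\mathbf f|^2 .\tag{3.1}$$

Write $\bar r=E|\mathbf q|^2=\langle\operatorname{tr}R\rangle$ and $\Pi_*=(\mu\bar r\langle\epsilon_p\rangle/2)^{1/2}$. The stress is symmetric, and $|f_xq_y+f_yq_x|\le|\mathbf f||\mathbf q|$. The Cauchy–Schwarz inequality therefore gives

$$|\Pi|\le\Pi_*,\qquad E(\mathbf f\cdot\mathbf q)\le 2\mathrm{We}\,\Pi_*/\mu .\tag{3.2}$$

Since $P\operatorname{tr}R$ is a convex function of $\operatorname{tr}R$, Jensen's inequality gives

$$E(\mathbf f\cdot\mathbf q)=\langle P\operatorname{tr}R\rangle-3\ge\frac{b(\bar r-3)}{b-\bar r}.\tag{3.3}$$

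Combining (3.2) with (3.3) and solving for $\bar r$, we find

$$\frac{\mu\bar r}{2}\le\mathcal N(\Pi_*),\qquad \mathcal N(s)\equiv\frac{\mathrm{We}\,s+3\mu/2}{1+2\mathrm{We}\,s/c}.\tag{3.4}$$

Both $\mathcal N(s)$ and $s^2/\mathcal N(s)$ increase with $s$.

We now include the solvent. From $|\Delta|\le|S|+\Pi_*$ it follows that

$$\Delta^2\le(1+\mu\bar r/2)\left(S^2+\langle\epsilon_p\rangle\right)\le(1+\mu\bar r/2)\,\epsilon .\tag{3.5}$$

If $\Pi_*\le|\Delta|$, we insert (3.4) into (3.5). If $\Pi_*>|\Delta|$, we use instead $\epsilon\ge\Pi_*^2/\mathcal N(\Pi_*)\ge\Delta^2/\mathcal N(|\Delta|)$. In both cases, at every height,

$$\epsilon\ge\frac{\Delta^2}{1+\mathcal N(|\Delta|)} .\tag{3.6}$$

### 3.2. The cross-over to the Newtonian plug

The right-hand side of (3.6) increases with $|\Delta|$. Integrating over the set where $|\Delta|\ge\theta$ and using (2.5), we reach the main result. *Every stationary flow satisfies*

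$$y_\theta\le\frac{V_b}{\theta^2}\left[1+\frac{\theta\,\mathrm{We}+3\mu/2}{1+2\theta\,\mathrm{We}/c}\right].\tag{3.7}$$

For $\theta=1/2$ this is (1.2). Only the inequality $\int\epsilon\,dy\le V_b$ was used, so additional sources of dissipation do not affect the result.

Under any logarithmic friction law $V_b=O(\ln\mathrm{Re})$, and (1.2) bounds $y_V$ by (1.1) up to this logarithm. Some factor of this kind is needed, because laminar flow has $y_V=\mathrm{Re}/2$ whatever the polymer.

The factor disappears if one assumes, as the closure theory does, that production and dissipation balance locally. Then $\epsilon\le S$. If also $S\le A/y$, (3.6) shows that every height with $|\Delta|\ge1/2$ obeys

$$y\le A\left[4+\frac{2\,\mathrm{We}+6\mu}{1+\mathrm{We}/c}\right].$$

Thus $C\le2A$ at large We and $c$, with no assumption about the polymer statistics.

Equation (3.7) also forces a plug to exist. Let $\mathrm{Re}\to\infty$ with $V_b=o(\mathrm{Re})$, keeping $\mu$ and either We or $c$ bounded. Then $y_\theta/\mathrm{Re}\to0$ for every $\theta$, so the Reynolds stress carries the whole flux outside a vanishing fraction of the channel.

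### 3.3. Consequences for the MDR

Near the MDR the measured Reynolds stress can be very small (Warholic et al. 1999). If $W=0$, then $y_V=\mathrm{Re}/2$, and (1.2) requires

$$\min(\mathrm{We},c)\ge\frac{\mathrm{Re}}{4V_b}-2-3\mu .\tag{3.8}$$

Such a state can follow Virk's law only if We and $c$ both grow at least as fast as $\mathrm{Re}/\ln\mathrm{Re}$.

Next, apply the Cauchy–Schwarz inequality to $\Pi=(\mu/\mathrm{We})E(f_xq_y)$. This gives $\Pi^2\le2\mu\langle R_{yy}\rangle\langle\epsilon_p\rangle$. Proceeding as in (3.5),

$$V_b\ge\int_0^{\mathrm{Re}}\frac{\Delta^2\,dy}{1+2\mu\langle R_{yy}\rangle}.\tag{3.9}$$

Suppose that $\Delta\ge\theta\Sigma$ and $\mu\langle R_{yy}\rangle\le\alpha y$ beyond a fixed height. Then

$$V_b\ge\frac{\theta^2}{2\alpha}\ln\mathrm{Re}-O(1).$$

Virk's slope therefore requires $\alpha\ge\theta^2/23.4$, and sublinear growth of $\langle R_{yy}\rangle$ is excluded. This is an exact counterpart of the linear viscosity profile of L'vov et al. (2004).

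### 3.4. Other polymer models

The derivation used only (3.1), in which the second equality may be replaced by "$\ge$", and the lower bound in (3.3).

Consider a free-draining chain of $K$ FENE springs, with no Peterlin approximation. Let $\psi$ be its configuration density, and put

$$\mathbf f_i=\frac{\mathbf q_i}{1-|\mathbf q_i|^2/b}+\nabla_{\mathbf q_i}\ln\psi .$$

With $g_0$ the number density of chains times $k_BT$, the Kramers stress is $g_0\sum_iE(\mathbf f_i\otimes\mathbf q_i)$. The dissipation is the quadratic form of the Rouse matrix in the $\mathbf f_i$. It is at least $(g_0/2\tau)\sum_iE|\mathbf f_i|^2$, where $\tau$ is the longest Rouse time.

Include an average over $i$ in $E$, and set $\nu_p=Kg_0\tau$. Then (3.1) holds in the required form, and (3.3) follows from Jensen's inequality. Hence (3.6)–(3.9) hold for FENE dumbbells and for chains of any length.

## 4. The optimality of the cross-over bound

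### 4.1. Balanced states

In the spirit of Busse (1970) and Howard (1972), we ask what the exact balances allow. A *balanced state* is an ensemble of pairs $(\mathbf U,R)$ with three properties:

1. $\mathbf U$ is incompressible, Lipschitz in space, and satisfies the boundary conditions.
2. $R$ solves (2.2) exactly.
3. The ensemble averages satisfy (2.4) and (2.5).

Stationary solutions are balanced states, and (3.7) holds for all balanced states. A balanced state need not solve the fluctuating part of (2.1).

We fix $\mu$, $\theta$ and $w=\mathrm{We}/c$, and let $c\to\infty$. The bound (3.7) becomes

$$y_\theta\le(1+o(1))\,V_bY_\theta,\qquad Y_\theta=\frac{\mathrm{We}}{\theta(1+2w\theta)} .$$

We shall build balanced states that approach it. The horizontal periods are $2\pi L$. Time averages are taken along a sequence of times for which they converge weakly in $y$. Each flow is accompanied by its mirror image in $z$, so there is no mean spanwise stress.

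### 4.2. Momentum transport by the polymers

Equality in (3.2) and (3.3) calls for polymers of uniform length aligned with $\mathbf n=(\mathbf e_x+\mathbf e_y)/\sqrt2$. We produce this state with alternating zigzag shears, a standard device for uniform stretching (see Elgindi et al. 2025). Put $\mathbf m=(\mathbf e_x-\mathbf e_y)/\sqrt2$.

Let $Z$ be a $2\pi$-periodic function with zero mean and $Z'=\pm1$, and let $Z_1$ be its zero-mean primitive. Let $\chi(y)$ be a smooth cut-off supported in a slab. It equals one except within a distance $\ell$ of the faces, and $\chi^{(k)}=O(\ell^{-k})$. The fields

$$\mathbf U_1=\frac{\ell\chi}{\sqrt2}Z\!\left(\frac{x+y}{\ell}\right)\mathbf e_z,\qquad \mathbf U_2=\ell\chi Z\!\left(\frac z\ell\right)\mathbf n-\frac{\ell^2\chi'}{\sqrt2}Z_1\!\left(\frac z\ell\right)\mathbf e_z\tag{4.1}$$

are incompressible and have zero plane averages. Their size is $O(\ell)$ and their gradients are $O(1)$. Where $\chi=1$ the gradients are $\pm\mathbf e_z\otimes\mathbf n$ and $\pm\mathbf n\otimes\mathbf e_z$, with signs that stay constant along the respective motions.

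In this subsection the unit of time is We. Put $P_*=1+2w\theta$ and $\lambda=P_*/2$. We repeat a cycle of two stages:

- $\lambda\mathbf U_1$ for a time $1/\lambda$;
- $\lambda e^{\lambda s}\mathbf U_2$ for $0<s<N/\lambda$, with $N$ large.

The second stage accumulates the strain $\gamma=e^{\lambda s}-1$, whose final value is $\Gamma=e^N-1$. Constants in $O(\cdot)$ depend only on $w$ and $\theta$. Those in $O_N(\cdot)$ may also depend on $N$.

**Bounds for all particles.** Start from $R=I$. Write $r=\operatorname{tr}R$ and $g=\sup\|G\|=O_N(1)$. Since $Pr-3=b(P-1)$, we have $\dot r\le2gr-b(P-1)$. Hence $1/2\le P\le1+2g$ for $b\ge6$. The equation for the smallest eigenvalue then gives $R\ge I/(1+4g)$.

**Alignment.** Follow a particle that stays where $\chi=1$ during a window of $\lceil b\rceil$ cycles. One cycle maps the components $(u,v)=(q_n,q_z)$ of a material vector to $v'=v\pm u$ and $u'=u\pm\Gamma v'$. It leaves $q_m$ unchanged. Let

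$$Q=q_z^2+q_m^2-q_n^2/4 .$$

Using $|u|\le|v|+|v'|$, we find for $\Gamma\ge4$

$$Q-Q'\ge\left(|v|-\tfrac\Gamma4|v'|\right)^2+\left(\tfrac{3\Gamma^2}{16}-\tfrac\Gamma2-1\right)v'^2\ge0 .\tag{4.2}$$

The cone $Q\le0$ is therefore invariant. Inside it $|u'|\ge(\Gamma/2-1)|u|$.

Let $F$ be the deformation gradient since the start $t_k$ of a cycle. Within that cycle (2.2) gives

$$R(t)=e^{-\int_{t_k}^tP}\,FR(t_k)F^{\mathsf T}+O_N(1),\tag{4.3}$$

and the remainder is positive semidefinite. By (4.2) and $P\ge1/2$, the positive part of $Q(R)=R_{zz}+R_{mm}-R_{nn}/4$ contracts by a fixed factor in each cycle, up to an additive $O_N(1)$. After $O(\ln b)$ cycles, a negligible part of the window, it is $O_N(1)$.

We may then replace $R(t_k)$ in (4.3) by a tensor $\tilde R=R(t_k)+O_N(1)\,\mathbf n\otimes\mathbf n$ with $Q(\tilde R)\le0$. Put $B=F\tilde RF^{\mathsf T}$. At the end of the first stage $B_{zz}\ge B_{nn}/4\ge B_{mm}$. During the second stage $B_{zz}$ and $B_{mm}$ are constant, and

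$$J\equiv\operatorname{tr}B/B_{zz}=\gamma^2+2a_1\gamma+a_0,\qquad |a_1|\le2,\quad 1\le a_0\le6,\quad J\ge1 .$$

Thus $J$ is comparable to $(1+\gamma)^2$, and $\dot J/J=2\lambda+O(e^{-\lambda s})$.

Set $a(t)=1$ in the first stage and $a(t)=e^{-\lambda s}$ in the second. We have shown that

$$\dot r=(P_*-P)r+O(ar)+O_N(1),\qquad R=r\,\mathbf n\otimes\mathbf n+O(ar)+O_N(1).\tag{4.4}$$

The time averages of $a$ and $a^2$ are $O(1/N)$.

**Extension.** An overbar denotes the average over the window, and $o(1)$ refers to $b\to\infty$. Let

$$\Phi(r)=\int_0^r\big(P(r')-P_*\big)_+\,\frac{dr'}{r'} ,$$

which is $O_N(1)$. Where $P\ge P_*$ we have $r\ge b(1-1/P_*)$. So (4.4) gives

$$\dot\Phi\le-\tfrac12(P-P_*)_+^2+O(a^2)+o(1),$$

and therefore $\overline{(P-P_*)_+^2}=O(1/N)+o(1)$.

For the other direction, iterate (4.3), dropping its positive remainder, and use the expansion in the cone. After $k$ cycles,

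$$b>r\ge\frac{(\Gamma/2-1)^{2k}}{1+4g}\,e^{-\int P}.$$

A cycle lasts $(N+1)/\lambda$, so $\overline P\ge P_*-O(1/N)-o(1)$. This is the familiar adjustment of the relaxation rate to the stretching rate (Balkovsky et al. 2001). Since $(P_*-P)_+\le P_*$, the two estimates together give

$$\overline{(P-P_*)^2}=O(N^{-1/2})+o(1).\tag{4.5}$$

**Stress and dissipation.** By (2.2), (2.3) and (4.4),

$$T_{xy}=\frac{P-1}{2w}+O(aP)+o(1),\qquad \mathrm{We}\,\epsilon_p=\frac{P(P-1)}{2w}+o(1).$$

The solvent dissipation is $O_N(\mathrm{We}^{-2})$, which is negligible.

Particles move at speed $O_N(\ell)$. The fraction that meet the cut-off during a window therefore vanishes as $\ell\to0$, and the bounds valid for all particles control their contribution. Because the flow preserves volume, averages over particles equal averages over the slab.

Given $\eta>0$, choose $N$ large, then $b$ large, then $\ell$ small. Averaged over the slab,

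$$|\Pi-\theta|\le\eta,\qquad \epsilon\le\frac{\theta(1+2w\theta)+\eta}{\mathrm{We}} .\tag{4.6}$$

Moreover $|T_{xy}|=O_N(1)$ everywhere, and the Reynolds stress is as small as we wish. The argument holds for any $\theta>0$.

### 4.3. Momentum transport by the Reynolds stress and by parallel flow

Let $W_0(y)$ be a Lipschitz profile that vanishes within a distance $\delta$ of the walls. We realize it with a hierarchy of rolls of the type used by Busse (1970).

Take a smooth dyadic partition $\sum_jg_j^2=1$ across the channel. Each $g_j$ is supported at wall distances between $1/(2k_j)$ and $2/k_j$ and varies on that scale. The numbers $k_jL$ are powers of two, distinct for overlapping supports. Keeping only the terms that meet the support of $W_0$, put

$$\mathbf U=2\cos\omega t\sum_j\left(-W_0g_j\cos k_jz,\ \ g_j\cos k_jz,\ \ -k_j^{-1}g_j'\sin k_jz\right).\tag{4.7}$$

This field is incompressible and vanishes within $\delta/4$ of the walls. Its Reynolds stress is exactly $W_0$. For an absolute constant $C_0$,

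$$\int\langle|G|^2\rangle dy\le C_0\left[\int W_0'^2\,dy+\frac{1+\max W_0^2}{\delta}\right].\tag{4.8}$$

Particles oscillate along fixed curves, so $F=I+O(1/\omega)$ for all time. The tensor $F^{-1}RF^{-\mathsf T}$ obeys the relaxation equation of a fluid at rest, up to $O(1/\omega)$. The equilibrium $I$ of that equation is exponentially stable, so $R=I+O(1/\omega)$. The polymer stress and dissipation thus vanish as $\omega\to\infty$.

We also need steady parallel flows. At shear rate $s$, (2.2) gives

$$T_{xy}=\mu s/P,\qquad b(P-1)=2\mathrm{We}^2(s/P)^2 .$$

The total stress $\sigma=s+\mu s/P$ is increasing in $s$. Its inverse is 1-Lipschitz, with $|\sigma|/(1+\mu)\le|s|\le|\sigma|$. The dissipation is $\sigma s\le\sigma^2$. Any bounded stress profile can be carried in this way.

### 4.4. Saturation of the bound

Prescribe a bulk velocity $\mathcal V\to\infty$ with $c\mathcal V/\mathrm{Re}\to0$. This includes every logarithmic friction law at sufficiently large Re. Fix $0<\xi<1$ and a small $\eta$, and let $\Lambda$ be the integer part of $\xi\mathcal VY_\theta$.

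The ensemble has four members, symmetric about the midplane. The stresses and dissipations quoted below include the probability of the member. Constants in $O(1)$ may depend on $\eta$.

1. With probability $1-3\eta$, stack $\Lambda$ unit slabs from Sect. 4.2 on $[2,\Lambda+2]$. Shift the stack upward by a random distance, uniform in $[0,1]$. The mean stress is then a constant $\theta_1$ on $[3,\Lambda+2]$. Applying (4.6) with $\theta$ replaced by $(\theta+2\eta)/(1-3\eta)$, we have $\theta+\eta\le\theta_1\le\theta+3\eta$. The dissipation is at most $(\xi+O(\eta))\mathcal V$.

2. With probability $\eta$, use (4.7) to supply the Reynolds stress $(1-\kappa)\varphi_0\Sigma-\theta_1\varphi_1$. Here $\varphi_0$ rises linearly from 0 to 1 on $[1,2]$. The function $\varphi_1$ equals 1 on $[3,\Lambda+2]$ and falls linearly to 0 over a unit distance on each side. By (4.8) the dissipation is $O(1)$.

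3. With probability $\eta$, let a parallel flow carry the remaining stress, so that (2.4) holds exactly. This remainder differs from $\kappa\Sigma$ by $O(1)$ on a set of length 4, and by an arbitrarily small amount elsewhere. Choose $\kappa$ so that the stress $\kappa\Sigma$ alone would give $V_b=\mathcal V$. Then $\kappa\le3(1+\mu)\mathcal V/\mathrm{Re}$ and $V_b=\mathcal V+O(1)$. The dissipation is $O(1+\mathcal V^2/\mathrm{Re})=o(\mathcal V)$.

4. For small $\eta$ these three members dissipate less than $V_b$. With probability $\eta$, add a steady spanwise shear. It carries no $xy$ stress, and we choose its amplitude so that (2.5) holds.

The result is a balanced state. For $y\ge2$ its deficit is $\Delta=\theta_1\varphi_1+\kappa\Sigma$, up to an arbitrarily small error, and $\kappa\to0$. Hence $y_\theta=\Lambda+O(1)$.

We conclude that *for every $\xi\in(0,1)$ there are balanced states with $V_b/\mathcal V\to1$ and*

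$$\frac{y_\theta}{V_b}\cdot\frac{\theta\,(1+2\theta\,\mathrm{We}/c)}{\mathrm{We}}\longrightarrow\xi .\tag{4.9}$$

For $\theta=1/2$, the supremum of $y_V$ is therefore asymptotic to $2V_b\,\mathrm{We}/(1+\mathrm{We}/c)$, at every value of $\mathrm{We}/c$. Every smaller fraction of this thickness also occurs.

## 5. Bounds on the drag

### 5.1. FENE-P fluids

We return to dimensional units and consider Couette flow, with $p'=0$, gap $H$ and wall velocities $0$ and $U_w$. Following Doering & Constantin (1992), let $\zeta(y)$ interpolate between the wall velocities. It has slope $U_w/2\delta$ in two wall layers of thickness $\delta$ and is constant in between.

Use instantaneous plane averages, with $\Delta=\nu_0S+\Pi$. By (2.1) and (2.3), the non-negative functional $\mathcal H=\int\langle\frac12|\mathbf U-\zeta\mathbf e_x|^2+\mathcal F\rangle dy$ obeys

$$\dot{\mathcal H}=-\int\epsilon\,dy+\int\zeta'(W+\Delta)\,dy .\tag{5.1}$$

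Let $\mathbf u$ be the deviation of $\mathbf U$ from its plane average, and take $\delta=\min(H/2,\ \pi^2\nu_0/2U_w)$. Poincaré's inequality in the wall layers gives

$$\int\zeta'W\,dy\le\frac{U_w\delta}{\pi^2}\int\langle|\nabla\mathbf u|^2\rangle dy\le\frac{\nu_0}{2}\int\langle|\nabla\mathbf u|^2\rangle dy .$$

Since $\bar r<b$, (3.5) gives

$$\zeta'\Delta\le\tfrac12\left(\nu_0S^2+\langle\epsilon_p\rangle\right)+\tfrac12\nu_0(1+c/2)\zeta'^2 .$$

We insert both estimates into (5.1) and integrate in time. *Every global smooth solution, at every Reynolds and Weissenberg number, satisfies*

$$\limsup_{t\to\infty}\frac1t\int_0^t\!\!\int_0^H\epsilon\,dy\,dt'\le\left(1+\frac c2\right)\max\left(\frac{\nu_0U_w^2}{H},\ \frac{U_w^3}{\pi^2}\right).\tag{5.2}$$

The friction coefficient is thus bounded at high Reynolds number, uniformly in $\tau$. This answers the question of Goluskin (2026) for the FENE-P model.

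### 5.2. Oldroyd-B fluids

The bound (5.2) diverges as $b\to\infty$. For $b=\infty$, the high-Reynolds-number bounds of Chen et al. (2026) require $U_w^2\tau/\nu_0=O(1)$. We show that the balances cannot remove this restriction. In Couette flow a balanced state has a constant total stress $\sigma$, and $\int\epsilon\,dy=\sigma U_w$.

**A stirred slab.** In a slab of thickness $d$, apply $(\Gamma/\tau)\mathbf U_1$ and then $(\Gamma/\tau)\mathbf U_2$, each for a time $\tau$. Then rest for a time $K_0\Gamma\tau$, and repeat. Stretching during a cycle is at most $e^{O(\Gamma)}$. For a large constant $K_0$, every cycle therefore starts with $\|R-I\|\le1/2$.

Away from the cut-off the two shears make $R_{nn}$ of order $\Gamma^4$, while $R_{zz}=O(\Gamma^2)$ and $R_{mm}=O(1)$. The solvent dissipates only $O(\nu_0\Gamma^2/\tau)$ per cycle. We have $T_{xy}=(T_{nn}-T_{mm})/2$. The mean of $\epsilon_p$ equals that of $\operatorname{tr}T/2\tau$, because $\ln\det R$ is bounded.

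For large $\Gamma$ and small $\ell$, the mean stress $\Theta$ in the slab is therefore arbitrarily large. The mean of $|T_{xy}|$ is at most $2\Theta$, and the mean dissipation is at most $2\Theta/\tau$.

**The ensemble.** Let $\Lambda=\min(\sqrt{\nu_0\tau},H/8)$. Let $\varphi=1$ within $\Lambda$ of either wall, falling linearly to zero at distance $2\Lambda$. Given a large $\sigma$, take four equally likely members. Here $O(1)$ means bounded as $\sigma\to\infty$.

1. One thin slab is placed at random, with density proportional to $\varphi$. It is stirred with a probability chosen to make the integrated mean stress $\sigma\int\varphi\,dy$, which is possible for large $\Gamma$. The stress profile is a convolution of $\varphi$, and it tends to $\sigma\varphi$ in $L^2$ as $d\to0$. A steady shear in the middle third of the gap matches the wall velocities.

2. The flow (4.7) with $W_0=1-\varphi$, multiplied by $2\sqrt\sigma$, supplies the Reynolds stress $\sigma(1-\varphi)$. Steady shears within $\Lambda/4$ of the walls match the wall velocities.

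3. A parallel flow, whose stress is $(\nu_0+\nu_p)$ times its shear rate, makes the total stress exactly constant. The no-slip condition fixes this constant at $\sigma+O(1)$.

4. Laminar Couette flow is combined with a spanwise shear of adjustable amplitude.

For small $d$ and large $\omega$, the steady streamwise shears all dissipate $O(1)$. Without the spanwise shear, the total dissipation is at most

$$C_1\sigma\left(\Lambda/\tau+\nu_0/\Lambda\right)+O(1),$$

with $C_1$ an absolute constant. For large $\sigma$ this is less than the power input if $U_wH/\nu_0$ and $U_w^2\tau/\nu_0$ both exceed a suitable absolute constant $M$. The spanwise shear then completes the energy balance.

Thus *for any $\nu_p>0$, if $U_wH/\nu_0\ge M$ and $U_w^2\tau/\nu_0\ge M$, there are balanced Oldroyd-B states with arbitrarily large dissipation.*

**Consequence for the background method.** Consider an auxiliary functional

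$$\mathcal A=a\mathcal H+\int h(\mathbf x,R)\,d\mathbf x ,$$

with any constant $a$, any background profile $\zeta$ and any $C^1$ function $h$. This class contains the functionals of Chen et al., as given by Goluskin (2026), and the single-integral extensions proposed there. The method bounds the mean dissipation by the supremum of $\int\epsilon\,dy+\dot{\mathcal A}$ over all instantaneous fields.

On a balanced state the right-hand side of (5.1) averages to zero. So does the derivative of $\int h\,d\mathbf x$, because $R$ solves (2.2) and is bounded and uniformly positive definite. The supremum is therefore at least $\sigma U_w$, and hence infinite. Restricting it to smooth fields changes nothing, by approximation. No functional of this class gives a bound at fixed elasticity and large Reynolds number, as Goluskin anticipated.

## 6. Conclusions

We have identified the exact content of the cross-over law. The inequality (1.2) holds in every stationary FENE-P flow, and for FENE dumbbells and chains as well. By (4.9), the combination $\mathrm{We}/(1+\mathrm{We}/c)$ and the prefactor $2V_b$ are asymptotically the best that the FENE-P equation and the mean balances permit. A state with negligible Reynolds stress must meet the requirements (3.8) and (3.9). Finite extensibility also yields a drag bound at all Weissenberg numbers, which the same balances cannot provide for Oldroyd-B fluids.

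The limits of these results should be kept in view. The bound (1.2) is one-sided, and the factor $V_b$ makes it most informative at high Reynolds number. We have not derived Virk's slope. The states of Sects. 4 and 5.2 are not claimed to solve the momentum equation. They show that a sharper cross-over law, or a drag bound for strongly elastic Oldroyd-B flow, must use more of that equation than its mean and its total energy.
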